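# Deep sub-micron period magnetic lattices of arbitrary geometry bound by the Casimir–Polder force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We report on the theory of a static magnetic lattice whose depth is independent of the barrier between its sites. We first show that any periodic magnetic lattice has a depth no greater than its mean in-plane corrugation plus the local atom–surface attraction. Existing designs therefore become shallow when atoms can tunnel in two dimensions. We then use the attraction to hold $^{87}$Rb atoms against a striped Co/Pd film, in a flat well of depth 19 µK and binding energy above 11 µK. A buried second film, with a pattern given in closed form, adds any prescribed lattice potential, including square, triangular, honeycomb and kagome potentials. We prove error bounds for the resulting energy bands. For a square lattice of period 0.7 µm with tunnelling rate near 60 Hz, the depth is 57 times the barrier, compared with at most about one in earlier two-dimensional designs. The results assume ideal films, and the uniformity required exceeds that of present structures.

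## 1. Introduction

Patterned magnetic films on atom chips offer a laser-free route to the Hubbard models usually studied in optical lattices [1–4]. Herrera et al. [5] fabricated one-dimensional (1D), square and triangular Co/Pd structures with period $a=0.7$ µm, and proposed more complex geometries as a goal. Atoms have since been trapped in the triangular lattice about 100 nm from the surface [6,7]. FePt films have been patterned with periods down to 200 nm [8], and kagome and hexagonal arrays have been designed for Rydberg atoms [9].

Tunnelling requires a barrier $V_0$ of a few recoil energies $E_R=\pi^2\hbar^2/2ma^2$. At $a=0.7$ µm, a barrier of $6E_R$ is only 0.34 µK. In existing designs the same field produces both the barrier and the confinement normal to the chip, so the two fall together. The ratio of depth to barrier is 0.4–0.6 in [5] and at most 1.1 in [6]. Leung et al. [4] found a bias giving a ratio of 7, but along one direction only.

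Other ways of confining atoms above a magnetic mirror use the hyperfine structure [10] or charged electrodes [11]. The Casimir–Polder (CP) force has been used as an ingredient of near-field optical traps and lattices [12–15], and we take from that work the idea of exploiting it. In the magnetic lattice studies [4–7] it appears only as a limitation.

This paper describes a two-dimensional (2D) lattice in which the CP force and a short-period magnetic mirror provide the confinement, while a separate film provides the lattice. It uses the atomic state, film material and potential model of [6], with static fields only. The work is analytical, and no structure has been fabricated or simulated.

## 2. Co/Pd magnetic films

We take $4\pi M=5.9$ kG [5] and the revised magnetic thickness $t=10.3$ nm [6]. Consider a layer occupying $-L-t<z<-L$, with perpendicular magnetization $Mp(\boldsymbol\rho)$, where $\boldsymbol\rho=(x,y)$ and $p$ has Fourier coefficients $p_{\mathbf q}$. In Gaussian units its field is [3]

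$$
\mathbf b=2\pi M\sum_{\mathbf q\ne0}p_{\mathbf q}(1-e^{-qt})\,e^{-q(z+L)}e^{i\mathbf q\cdot\boldsymbol\rho}\,\mathbf n_{\mathbf q},\qquad
\mathbf n_{\mathbf q}=\Big(-\frac{iq_x}{q},-\frac{iq_y}{q},1\Big). \tag{1}
$$

For $^{87}$Rb in $|F=1,m_F=-1\rangle$ we express energies in gauss by dividing by $\mu_B/2$, so that 1 G corresponds to 700 kHz or 33.6 µK. In these units $c\equiv\hbar^2/2m=83.09$ G nm². Following [6], the potential at distance $d$ from a flat surface is

$$
V=|\mathbf B|+U,\qquad U=-\frac{C_4}{d^3(d+\ell)}, \tag{2}
$$

with $C_4=8.2\times10^{-56}$ J m⁴ (that is, $1.768\times10^8$ G nm⁴) and $\ell=118.5$ nm.

These equations limit the depth of every design. Take any periodic pattern with uniform bias $\mathbf B_b$ and a trap at $\mathbf r_0$, at height $z_0$. Its depth is $D=|\mathbf B_b|-V(\mathbf r_0)$. By (1), $\mathbf B$ averages to $\mathbf B_b$ over any horizontal plane, so the average of $|\mathbf B|$ is at least $|\mathbf B_b|$. Writing $\overline V$ for the average of $V$ over the plane $z=z_0$, we obtain

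$$
D\le\big[\overline V-V(\mathbf r_0)\big]+|U(z_0)|. \tag{3}
$$

An intermediate barrier cannot help much. Above the plane, $\mathbf B$ is a Poisson average of its values on the plane, so the barrier against escape obeys (3) with $\overline V$ replaced by the maximum of $V$ on the plane. This is closely related to Wing's theorem [16].

For the standard potential $V_0[\sin^2(\pi x/a)+\sin^2(\pi y/a)]$, the bracket in (3) equals $V_0$. The 2D traps of [5] lie at $z_0=a/2$, which is $d=275$ nm above the coating. There $|U|=0.73$ µK. Hence no pattern that produces this potential with $V_0=6E_R$, at that distance or beyond, can be deeper than 1.1 µK. A deep lattice with this potential must draw its depth from the second term of (3).

## 3. Patterning

The structure has two magnetic layers. The upper layer ($L=0$) is a mirror of stripes parallel to $x$, with period $\Lambda=140$ nm and half filling. One stripe is centred on $y=0$. The layer is planarized and capped with 10 nm of silica, so $d=z-10$ nm.

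A bias $B_I=50$ G is applied along the stripes. Keeping the fundamental harmonic, as in [2,5], we have

$$
\mathbf B_m=(B_I,\;b\sin Ky,\;b\cos Ky),\qquad
b=4M(1-e^{-Kt})e^{-Kz}=443.8\,e^{-Kd}\ \text{G}, \tag{4}
$$

where $K=2\pi/\Lambda$. The magnitude of this field and the angle $\theta=\arctan(b/B_I)$ depend only on height.

The lower layer lies at depth $L$ and has a smooth filling $0\le p(\boldsymbol\rho)\le1$, specified in section 5. It can be made as a binary pattern of stripes of varying width, by keeping the film wherever $\cos(2\pi y/\Lambda')>\cos\pi p$. This pattern equals

$$
p+\sum_{n\ge1}\frac{2}{\pi n}\sin(\pi np)\cos\frac{2\pi ny}{\Lambda'} .
$$

As $\Lambda'=\Lambda/N\to0$, each Fourier coefficient tends to $p_{\mathbf q}$ by the Riemann–Lebesgue lemma. Because of the factor $e^{-qL}$ in (1), the field then converges uniformly in $z\ge0$. We therefore work with $p$ itself.

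## 4. Results for 1D structures

### 4.1 Trapping parameters

With the mirror alone, the potential measured from its value at infinity is

$$
V_s(d)=\sqrt{B_I^2+b^2}-B_I+U(d). \tag{5}
$$

The magnetic repulsion decays exponentially and the attraction decays as a power, so the two form a well that is flat in both $x$ and $y$.

| $d$ (nm) | 30 | 50 | 75 | 90 | 95 | 100 | 110 | 130 | 150 |
|---|---|---|---|---|---|---|---|---|---|
| magnetic term (G) | 75.8 | 18.66 | 2.295 | 0.607 | 0.388 | 0.248 | 0.101 | 0.017 | 0.003 |
| $-U$ (G) | 44.1 | 8.39 | 2.166 | 1.163 | 0.966 | 0.809 | 0.581 | 0.324 | 0.195 |
| $V_s$ (G) | 31.7 | 10.26 | 0.129 | −0.556 | −0.577 | −0.561 | −0.480 | −0.307 | −0.192 |

These values also control the potential between the tabulated points. A stationary point satisfies $Kb^2/(B_I^2+b^2)^{1/2}=U'(d)$. The left side is strictly log-concave in $d$. The right side is a sum of log-convex functions and so is log-convex. There are thus at most two stationary points. The table shows that they are an inner barrier and a minimum between 90 and 100 nm.

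On that interval the magnetic term is convex and lies above its tangent at 95 nm, whose slope is $-0.0347$ G/nm. The function $U$ is concave and lies above its chord. Adding the two lines gives $V_s>-0.61$ G.

The depth is thus at least 0.577 G, or 19 µK. By (3), no flat trap at 95 nm can be deeper than 0.966 G, so the design reaches 60% of that limit.

### 4.2 Bound states

The inner barrier is almost impenetrable (section 4.3), and we impose a hard wall within it at $d_w=30$ nm. Let $\chi$ and $E_s$ be the ground state and energy of $H_z=-c\,\partial_z^2+V_s$. Let $\Delta$ be the gap to the rest of its spectrum. We show that

$$
E_s\le-0.33\ \text{G}\ \ (-11\ \mu\text{K}),\qquad \Delta\ge0.12\ \text{G}\ \ (84\ \text{kHz}). \tag{6}
$$

For the first bound we use the trial function

$$
\chi_t\propto\xi^4e^{-\kappa\xi}\quad(\xi=d-60\ \text{nm}>0),\qquad \kappa=0.095\ \text{nm}^{-1},
$$

for which

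$$
\langle e^{-\alpha\xi}\rangle_t=(1+\alpha/2\kappa)^{-9}. \tag{7}
$$

Its kinetic energy is $c\kappa^2/7=0.107$ G. The magnetic term is at most $b^2/2B_I=9.023\,e^{-2K\xi}$ G, which averages to 0.277 G. Since $|U|$ is log-convex, it exceeds its tangent exponential at $d=100$ nm, namely $0.809\,e^{-0.03458(\xi-40)}$ G with $\xi$ in nm. This averages to 0.716 G. The total energy is therefore at most $-0.332$ G.

For the second bound, section 4.1 shows that $V_s$ lies above the step potential with values

$$
0.12,\quad -0.61,\quad -0.49,\quad -0.31,\quad -0.20\ \text{G}
$$

and breaks at 75, 110, 130 and 150 nm. Consider the solution $\varphi$ for this step potential at energy $-0.21$ G that vanishes at the wall. At 75 nm it has $\varphi'/\varphi\ge0.063$ nm⁻¹.

In the three middle steps the wavenumbers are $k_j=0.0694$, $0.0581$ and $0.0347$ nm⁻¹. Writing $\varphi'/\varphi=k_j\cot\phi$, the phase $\phi$ starts below 0.84. At the ends of these steps it is at most 3.27, 4.41 and 4.93.

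The solution therefore has at most one node before 150 nm. If it has one, then $\varphi'/\varphi>-0.008$ nm⁻¹ at 150 nm. The decay constant in the last step is 0.011 nm⁻¹, so no second node follows. By Sturm's theorem $H_z$ has at most one level below $-0.21$ G, which completes the proof of (6).

### 4.3 Loss and neglected terms

The following are estimates of effects outside the model.

The WKB exponent for tunnelling from the well to $d_w$ is about 30, so loss to the surface is negligible. The harmonic frequency of the well is 350 kHz, a hundredth of the Larmor frequency, so Majorana loss is also negligible.

For Johnson noise we use the thin-film rate of [5,17], $\Gamma\approx(68\ \mu\text{m/s})(\rho_{\rm Au}/\rho)\,t_m/8z^2$, where $\rho$ is the resistivity. With $t_m=17$ nm of metal of the resistivity of palladium, at $z=115$ nm, the lifetime is 0.4 s. The reflecting gold layer must be omitted over the lattice.

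The third harmonic of the stripes adds a ripple of about 40 Hz at a wavenumber whose kinetic energy is 470 kHz. The geometric potentials due to the winding of $\mathbf B_m$ depend only on height and are about 1 kHz. The nonlinear Zeeman effect changes the magnetic moment by 3%.

The metal under the cap will increase $C_4$, and the bias can compensate for this. For example, if $C_4$ is doubled, $B_I=20$ G gives $V_s=+14$ G at 50 nm and $-1.0$ G at 95 nm. A ripple of $U$ with period $\Lambda$ can be cancelled on average by a small bias $B_z$, which adds $B_z\sin\theta\cos Ky$ to the potential.

## 5. Results for 2D structures

### 5.1 Design of the pattern

Let the desired lattice potential be a finite Fourier sum

$$
W(\boldsymbol\rho)=\overline W+\sum_{\mathbf q\ne0}W_{\mathbf q}e^{i\mathbf q\cdot\boldsymbol\rho},\qquad \min W=0,
$$

with all $q<K$. We require that no $q_x$ vanishes, and that $K\hat{\mathbf y}$ is a reciprocal vector of the lattice or of a supercell. An arbitrarily small change of the stripe direction and period ensures both conditions.

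Angle brackets now denote averages over $\chi^2$. Define

$$
C_q=\langle e^{-qz}\cos\theta\rangle,\qquad
\Theta_q=\frac{\langle e^{-qz}\sin\theta\rangle}{C_q},\qquad
w_{\mathbf q}=\frac{q\,|W_{\mathbf q}|}{|q_x|}.
$$

The pattern of the buried layer has mean filling $1/2$ and

$$
p_{\mathbf q}=\frac{\beta_{\mathbf q}\,e^{qL}}{2\pi M(1-e^{-qt})},\qquad
\beta_{\mathbf q}=\frac{iq\,W_{\mathbf q}}{q_xC_q}. \tag{8}
$$

It is real, and it is admissible whenever $\sum|p_{\mathbf q}|\le1/2$. Its field is $\mathbf b_L=\sum\beta_{\mathbf q}e^{-qz}e^{i\mathbf q\cdot\boldsymbol\rho}\mathbf n_{\mathbf q}$.

The total field strength is exactly $|\mathbf B_m|+R_1+R_2$, where

$$
R_1=\hat{\mathbf B}_m\cdot\mathbf b_L=\sum_{\mathbf q}\beta_{\mathbf q}e^{-qz}e^{i\mathbf q\cdot\boldsymbol\rho}\Big[-\frac{iq_x}{q}\cos\theta+g_{\mathbf q}(y)\sin\theta\Big],\qquad
0\le R_2\le\frac{|\mathbf b_L|^2}{2B_I}, \tag{9}
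$$

and $g_{\mathbf q}=\cos Ky-i(q_y/q)\sin Ky$. The bounds on $R_2$ follow from convexity of the norm and from $\sqrt{1+x}\le1+x/2$.

Averaging over height gives

$$
\langle R_1\rangle=W-\overline W+f,\qquad
f=\sum_{\mathbf q}\frac{iq}{q_x}W_{\mathbf q}\Theta_q\,e^{i\mathbf q\cdot\boldsymbol\rho}g_{\mathbf q}(y). \tag{10}
$$

The atoms thus see the desired potential together with a ripple $f$, which is both weak and rapidly oscillating.

### 5.2 Energy bands

Let $\lambda_n(\mathbf k)$ be the bands of the target Hamiltonian $A_0=-c\nabla_\rho^2+W$. Let $E_n(\mathbf k)$ be those of the three-dimensional Hamiltonian

$$
H=H_z-c\nabla_\rho^2+R_1+R_2 .
$$

The error of the design is $\delta_n=E_n-E_s+\overline W-\lambda_n$. Write $\operatorname{sd}$ for the standard deviation over $\chi^2$ and $z_w$ for the height of the wall, and define

$$
\gamma=\frac1{\sqrt c}\sum_{\mathbf q}\frac{w_{\mathbf q}\Theta_q}{K-|q_y|},\qquad
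r=\sum_{\mathbf q}\frac{w_{\mathbf q}e^{-qz_w}}{C_q},
$$

$$
\sigma=\sum_{\mathbf q}\frac{|W_{\mathbf q}|\operatorname{sd}(e^{-qz}\cos\theta)+w_{\mathbf q}\operatorname{sd}(e^{-qz}\sin\theta)}{C_q},
$$

$$
\epsilon_+=\frac1{B_I}\Big\langle\Big(\sum_{\mathbf q}\frac{w_{\mathbf q}e^{-qz}}{C_q}\Big)^2\Big\rangle,\qquad
\epsilon_-=\frac{\sigma^2}{\Delta-r-\lambda_n-2\gamma\sqrt{\lambda_n}}.
$$

Our main result is the following. For every band and quasi-momentum with $\lambda_n\ge\gamma^2$ and a positive denominator in $\epsilon_-$,

$$
-2\gamma\sqrt{\lambda_n}-\epsilon_-\ \le\ \delta_n\ \le\ 2\gamma\sqrt{\lambda_n}+\epsilon_+ . \tag{11}
$$

If $W$ is even, the lowest band also satisfies

$$
-\epsilon_f-\epsilon_-\le\delta_1\le\epsilon_+,\qquad
\epsilon_f=\frac{\gamma^2(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2}{\lambda_2-\lambda_1-2\gamma\sqrt{\lambda_2}}, \tag{12}
$$

whenever this last denominator is positive.

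The proof uses a standard projection onto $\chi$ and the min–max principle at fixed $\mathbf k$. Let $\nu_n$ be the levels of $A=A_0+f$.

*Removal of the ripple.* The function $g_{\mathbf q}$ combines $e^{\pm iKy}$ with positive weights that sum to one. Hence $f=\partial_yF$ for a periodic $F$ with $|F|\le\gamma\sqrt c$. Integrating by parts and using $W\ge0$, we find for Bloch functions $u$ and $v$ that

$$
|(u,fv)|\le\gamma\big(\|A_0^{1/2}u\|\,\|v\|+\|u\|\,\|A_0^{1/2}v\|\big). \tag{13}
$$

For normalized $u$ with $(u,A_0u)=x$, the value $(u,Au)$ therefore lies between $x-2\gamma\sqrt x$ and $x+2\gamma\sqrt x$. Both functions increase for $x\ge\gamma^2$, so min–max gives

$$
|\nu_n-\lambda_n|\le2\gamma\sqrt{\lambda_n}. \tag{14}
$$

*Upper bound in three dimensions.* Since $|\mathbf n_{\mathbf q}|=\sqrt2$, equation (9) gives $\langle R_2\rangle\le\epsilon_+$. Trial functions $\chi(z)u(\boldsymbol\rho)$ and equation (10) then give

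$$
E_n-E_s+\overline W\le\nu_n+\epsilon_+ .
$$

*Lower bound in three dimensions.* Write $\psi=\chi u+\eta$, with $\eta$ orthogonal to $\chi$ at every $\boldsymbol\rho$, and drop the positive term $R_2$. The bracket in (9) has modulus at most one, so $|R_1|\le r$. Also $|g_{\mathbf q}|\le1$, so $\operatorname{sd}(R_1)\le\sigma$ at every $\boldsymbol\rho$. Only $R_1$ couples the two parts of $\psi$, and therefore

$$
\begin{aligned}
(\psi,(H-E_s+\overline W)\psi)&\ge(u,Au)-2\sigma\|u\|\|\eta\|+(\Delta-r)\|\eta\|^2\\
&\ge(u,(A-\epsilon_-)u)+(\lambda_n+2\gamma\sqrt{\lambda_n})\|\eta\|^2 .
\end{aligned}
$$

The second line uses $2\sigma\|u\|\|\eta\|\le\epsilon_-\|u\|^2+\sigma^2\|\eta\|^2/\epsilon_-$. By (14), the coefficient of $\|\eta\|^2$ is at least $\nu_n$. Min–max gives $E_n-E_s+\overline W\ge\nu_n-\epsilon_-$. Together with the upper bound and (14), this proves (11).

*Even potentials.* If $W$ is even, replacing $\mathbf q$ by $-\mathbf q$ in (10) shows that $f$ is odd. The lowest eigenfunction $u_1$ of $A_0$ is non-degenerate because $\lambda_2>\lambda_1$. Inversion combined with complex conjugation preserves $\mathbf k$, so $|u_1|^2$ is even. Thus $(u_1,fu_1)=0$ and $\nu_1\le\lambda_1$.

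Now write a normalized state as $u=\alpha u_1+v$ with $v\perp u_1$. Put $X=\|A_0^{1/2}v\|$, so that $\|v\|\le X/\sqrt{\lambda_2}$. By (13),

$$
(u,(A-\lambda_1)u)\ge\Big(1-\frac{\lambda_1}{\lambda_2}-\frac{2\gamma}{\sqrt{\lambda_2}}\Big)X^2-2\gamma\Big(1+\sqrt{\frac{\lambda_1}{\lambda_2}}\Big)X\ge-\epsilon_f .
$$

Hence $\lambda_1-\epsilon_f\le\nu_1\le\lambda_1$, and the two three-dimensional bounds give (12).

To see how the errors scale, keep the mirror, the depth $L$ and the shape of $W/E_R$ fixed, and increase $a$. Then $p_{\mathbf q}=O(1/a)$, while $\gamma^2$ and $\epsilon_\pm$ are $O(E_R/a^2)$. Each band therefore approaches its target with error $O(E_R\Lambda/a)$, or $O(E_R\Lambda^2/a^2)$ where (12) applies. The binding energy meanwhile stays finite, so the ratio of depth to barrier grows as $a^2$.

### 5.3 Square, triangular, honeycomb and kagome lattices

For a square lattice with $a=700$ nm we take

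$$
\mathbf q_1=q\,(0.8,\,0.6),\qquad \mathbf q_2=q\,(-0.6,\,0.8),\qquad q=2\pi/a,
$$

so that $K\hat{\mathbf y}=3\mathbf q_1+4\mathbf q_2$. The target is $W=V_0\sum_j\sin^2(\mathbf q_j\cdot\boldsymbol\rho/2)$ with $V_0=6E_R$, one of the operating points proposed in [5]. Here $E_R/h=1.171$ kHz.

The Mathieu characteristic values at parameter 1.5 are $a_0=-0.937$, $b_1=-0.733$, $a_1=2.166$ and $b_2=3.814$. They give $(\lambda_1,\lambda_2)=(4.126,\,8.877)E_R$ at the zone centre and $(4.533,\,7.433)E_R$ at the zone corner. The target bandwidth is $8J=0.407E_R$, so $J/h=60$ Hz. The 76 Hz quoted in [5] is the value given by the deep-lattice approximation.

The constants of section 5.2 are one-dimensional integrals over $\chi^2$. We estimate them with the trial function, using (7), $\sin\theta\approx b/B_I$ and $\cos\theta\approx1-b^2/2B_I^2$. This step is a variational estimate and not a bound. It gives

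$$
C_q=0.35,\quad \Theta_q=0.097,\quad
\frac{\operatorname{sd}(e^{-qz}\cos\theta)}{C_q}=0.13,\quad
\frac{\operatorname{sd}(e^{-qz}\sin\theta)}{C_q}=0.073 .
$$

With $L=850$ nm the pattern (8) is

$$
p=\tfrac12+0.14\sin(\mathbf q_1\cdot\boldsymbol\rho)-0.19\sin(\mathbf q_2\cdot\boldsymbol\rho).
$$

Rounding upwards, $\gamma=0.10\sqrt{E_R}$, $\sigma=1.5E_R$ and $r=18E_R$, while (6) gives $\Delta>71E_R$. Then $\epsilon_+=0.003E_R$ and $\epsilon_-=0.05E_R$. The ripple error $\epsilon_f$ is $0.06E_R$ at the zone centre and $0.10E_R$ at the corner.

Equation (12) places the energy difference between corner and centre in the range 0.30–0.61 kHz, around the target of 0.48 kHz. The lower limit stays positive even if $\gamma$, $\sigma$ and $r$ are all 30% larger.

Since $\lambda_1+\epsilon_+<\overline W$, the whole band lies below $E_s$ and is bound by more than 11 µK. The depth of 19 µK is $57V_0$. It is about 18 times the limit found in section 2 for any pattern producing this potential at the trap distance of [5].

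Other geometries need only a different $W$ in (8). Take three wavevectors $\mathbf q_j$ of equal length at 120°, with one along $x$, and let the lattice period be an even multiple of $\Lambda$. Up to a constant and a positive factor:

- $W=-\sum_j\cos(\mathbf q_j\cdot\boldsymbol\rho)$ is triangular.
- $W=+\sum_j\cos(\mathbf q_j\cdot\boldsymbol\rho)$ is a honeycomb, so reversing the bias interchanges these two lattices.
- $W=\sum_j[\cos(\mathbf q_j\cdot\boldsymbol\rho)-\cos(2\mathbf q_j\cdot\boldsymbol\rho)]$ is a kagome superlattice of the type used in [18].

These targets have full sixfold symmetry, which the bands retain to within (11). The field has no zeros, because $B_x$ stays close to 50 G.

The barrier can also be adjusted during an experiment. Lowering $B_I$ to 10 G moves the well outwards by about 30 nm, which reduces $V_0$ by about a quarter at $a=0.7$ µm.

### 5.4 Film tolerance

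A stray field $\delta b_x$ shifts a site energy by 0.7 kHz per mG. Keeping such shifts below $J$ requires $\delta b_x\lesssim0.1$ mG, about $10^{-5}$ of the mirror field at the atoms.

The same absolute tolerance applies to any static magnetic lattice with this tunnelling rate, but it is harder to meet at 100 nm from the film. A structure with the 40 nm edge roughness reported in [5] would be far from adequate, and we know of no fabricated film that meets it. We have not treated loading, thermal magnetization noise or adsorbate fields.

## 6. Summary

We have shown that the depth of a periodic magnetic lattice is limited by its in-plane corrugation plus the surface attraction, and we have designed a lattice that draws its depth from the attraction. A Co/Pd mirror of period 140 nm binds rubidium in a flat well 19 µK deep. A buried film with the pattern (8) adds a prescribed lattice potential, with band errors bounded by (11) and (12).

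At a period of 0.7 µm, this raises the ratio of depth to barrier in the 2D tunnelling regime from about one or less to 57. The same construction gives triangular, honeycomb and kagome lattices. The inequalities are proved within the model of sections 2–4, while the numerical band errors and the lifetimes are estimates. A realization will depend on much smoother magnetic gratings than are now available.
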